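\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Sharp bounds on the enhancement of transverse instabilities in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a focusing Kerr medium {\em every lattice widens the band of transversely unstable wavenumbers} of a ground-state stripe, at every power. The peak gain is never below $15/16$ of its homogeneous value, and it can exceed that value by an arbitrarily large factor. For standing Bloch waves of any band and amplitude, and for their incoherent mixtures, the peak gain is at least that of a plane wave with the same mean intensity. Both bounds extend to the photorefractive nonlinearity, for which we also show that an induced lattice can lower the gain.
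\end{abstract}

\maketitle

A wave that is self-trapped in one direction and uniform in another tends to break into filaments. This transverse instability, known since the work of Zakharov and Rubenchik~\cite{ZR}, limits the lifetime of soliton stripes in many physical systems~\cite{KP}. A basic question is how it changes when the medium is given a periodic structure.

Stripes remain unstable in focusing waveguide arrays~\cite{Aceves}. Neshev {\em et al.}~\cite{Neshev} observed that an optically induced lattice lowers the power needed for break-up by over two orders of magnitude, and they attributed this partly to the narrowing of the beam. Computations for a sinusoidal lattice also show a strong instability under self-focusing, whereas self-defocusing can remove it~\cite{Yang}. On the rigorous side, there is a general criterion for the existence of an unstable mode~\cite{RT}. Instability has been proved for discrete stripes, with asymptotics of the gain at weak coupling~\cite{PY}, and for periodic waves without a lattice~\cite{HSS}. The critical transverse period has been identified for localized and point potentials~\cite{Yamazaki,KST}, and the modulational instability of Bloch waves along the lattice direction has been analyzed~\cite{BR,Jablan}. To our knowledge, no comparison with the homogeneous medium has been established for general lattices and powers. In this Letter we prove such a comparison, with sharp constants for the bandwidth of stripes and for the gain of Bloch waves.

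We consider the equation
\begin{equation}
i\psi_z+\psi_{xx}+\psi_{yy}+F(x,|\psi|^2)\psi=0. \label{nls}
\end{equation}
The functions $F(x,I)$ and $F_I=\partial F/\partial I$ are continuous, they are bounded when $I$ is bounded, and $F_I>0$. A Kerr lattice has $F=\sigma I-V(x)$. The photorefractive model of Ref.~\cite{Neshev} has, after a rescaling of $x$ and $y$,
\begin{equation}
F=-\frac{\gamma}{D(x)+I},\qquad D=I_d+I_0\cos^2\frac{\pi x}{d}. \label{pr}
\end{equation}
A stationary wave $\psi=u(x)e^{i\mu z}$, with real $u$ and intensity $\rho=u^2$, satisfies $L_-u=0$. Here
\[
L_-=-\partial_x^2+\mu-F(x,\rho),\qquad L_+=L_--W,
\]
and $W=2\rho F_I(x,\rho)$. A small correction $(v+iw)\cos ky$ to $u$ obeys
\begin{equation}
v_z=Aw,\qquad w_z=-(A-W)v, \label{lin}
\end{equation}
where $A=L_-+k^2$. The gain $\Gamma(k)$ is the largest $\Real\lambda$ among the modes proportional to $e^{\lambda z}$, and the peak gain is $\Gamma_m=\sup_{k>0}\Gamma(k)$. Modes are square integrable for stripes and of Floquet--Bloch form for periodic waves. In both cases $\partial_z(\|v\|^2+\|w\|^2)=2\Real\langle w,Wv\rangle$, so that
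\begin{equation}
\Gamma_m\le\sup_x\rho F_I. \label{upper}
\end{equation}

We begin with {\it stripes that propagate along the lattice}. A ground state of power $P=\int u^2dx$ is a minimizer, at fixed $P$, of
\[
H[u]=\int\big[u_x^2-G(x,u^2)\big]dx,\qquad G=\int_0^I F\,dI' .
\]
In a periodic Kerr lattice it exists for every $P$ by the standard concentration-compactness argument~\cite{Lions}. For constant $V$ it is the soliton $\rho=\frac12\alpha P\sech^2\alpha x$, with $\alpha=\sigma P/4$, whose unstable band is $0<k<\sqrt3\,\alpha$~\cite{KP}. Our main result requires neither periodicity nor symmetry of the medium.

{\bf Theorem 1.} {\it Let $u$ be a ground state of power $P$. Let $\sigma>0$ be such that $F_I(x,I)\ge\sigma$ for all $x$ and $0\le I\le\sup\rho+\sigma P^2/8$. Then the unstable wavenumbers $k>0$ form an interval $0<k<k_c$, and}
\begin{gather}
k_c^2\ge k_0^2\equiv\tfrac{3}{16}\sigma^2P^2, \label{main}\\
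\Gamma(k)^2\ge k^2(k_c^2-k^2)\qquad(0<k<k_c). \label{gain}
\end{gather}
{\it In a Kerr medium with coefficient $\sigma$, equality holds in~(\ref{main}) if and only if $V$ is constant.}

For the model~(\ref{pr}), one can take for $\sigma$ the positive root of $\sigma(I_d+I_0+\sup\rho+\sigma P^2/8)^2=\gamma$.

The proof starts by eliminating the lattice from the problem. Since $|u|$ is also a minimizer and solves the stationary equation, we may take $u>0$. For bounded $f$ with bounded derivative, integration by parts gives $\langle uf,L_-uf\rangle=\int\rho f_x^2dx$, so $L_-\ge0$. Minimality gives $L_+\ge0$ on the functions orthogonal to $u$, while $\langle u,L_+u\rangle<0$. The negative spectrum of $L_+$ is therefore one simple eigenvalue. We denote it by $-k_c^2$, and its normalized eigenfunction by $\chi$.

We also need finite variations. If $\int\rho f^2dx=P$, the same integration by parts gives
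\[
0\le H[uf]-H[u]=\int(\rho f_x^2-R)\,dx,
\]
where $R=G(x,\rho+J)-G(x,\rho)-F(x,\rho)J$ and $J=\rho(f^2-1)$. Put $m=\sigma P^2/8$. The remainder $R$ is convex in $J$, and $\partial_J^2R\ge\sigma$ for $J\le m$. Thus $R\ge\sigma J^2/2$ for $J\le m$, and $R\ge\sigma(mJ-m^2/2)$ for $J>m$. In either case
\[
R\ge\sigma\big(mBJ-\tfrac12m^2B^2\big)\quad\text{whenever }|B|\le1.
\]
Introduce $\alpha=\sigma P/4$ and
\[
\xi=\alpha(x-x_0),\quad g=\tanh\xi,\quad s=\sech\xi,\quad r=\frac{\rho}{\alpha P}.
\]
Then $r$ is a probability density in $\xi$, and we write $\E X=\int rX\,d\xi$. We fix $x_0$ by the condition $\E g=0$, which has a unique solution by monotonicity. With primes on functions of $\xi$ denoting $d/d\xi$, we have shown that
\begin{equation}
\E f'^2\ge2\,\E[B(f^2-1)]-\tfrac12\int B^2d\xi \label{global}
\end{equation}
for $\E f^2=1$ and every square-integrable $B$ with $|B|\le1$. In addition, $W\ge2\sigma\rho$ gives, without any normalization of $f$,
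\begin{equation}
\langle uf,L_+uf\rangle\le\alpha^2P\int(rf'^2-8r^2f^2)\,d\xi. \label{local}
\end{equation}
The key step is the following rigidity property.

{\bf Lemma.} {\it If a probability density $r$ satisfies~(\ref{global}), with $\E g=0$ and $\E g^2=1/3$, then $r=s^2/2$.}

To prove it, we test~(\ref{global}) with all displacements of the homogeneous soliton and average over them. Let $\E_0$ be the mean with density $s^2/2$, under which $g$ is uniform on $(-1,1)$. By assumption, $\E_1=\E-\E_0$ annihilates $1$, $g$ and $g^2$. For $a\ne0$ put $\zeta=\coth a$, $p=\zeta^2-1$, and
\[
T=\frac{\sech(\xi-a)}{\sech\xi},\qquad B=\sech^2(\xi-a)-\sech^2\xi .
\]
Then $T^2=p/(\zeta-g)^2$, $B=(1-g^2)(T^2-1)$, and $|B|\le1$. We have
\[
\E_0T^2=1,\quad \int\! B^2d\xi=-4\E_0B,\quad \E_0T'^2=2\E_0(BT^2).
\]
The first two identities follow from the translation invariance of $\int s^2d\xi$ and $\int s^4d\xi$. The third follows from $(s^2T')'=-2Bs^2T$, a consequence of $s''=s-2s^3$.

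Insert $f=T/\sqrt b$ in~(\ref{global}), where $b=\E T^2=1+\E_1T^2$, and multiply by $b$. The three identities reduce the result to
\begin{equation}
0\le\E_1\big[T'^2-2B(T^2-1)\big]+2\,(\E_1T^2)(\E_1B). \label{Z}
\end{equation}
We integrate this inequality over $|\zeta|>1$.

For the first term, fix $g$ and substitute $\tau=\tanh(\xi-a)=(\zeta g-1)/(\zeta-g)$. This variable covers $(-1,1)$ once, apart from the point $g$. Since
\begin{gather*}
d\zeta=\frac{1-g^2}{(g-\tau)^2}\,d\tau,\qquad B=g^2-\tau^2,\\
T^2=\frac{1-\tau^2}{1-g^2},\qquad T'=(g-\tau)T,
\end{gather*}
we obtain
\begin{align*}
\int T'^2d\zeta&=\int_{-1}^1(1-\tau^2)\,d\tau=\tfrac43,\\
\int B(T^2-1)\,d\zeta&=\int_{-1}^1(g+\tau)^2d\tau=\tfrac23+2g^2 .
\end{align*}
Both integrands are nonnegative, so the order of integration can be exchanged. The first term of~(\ref{Z}) is thus absolutely integrable, with integral $-4\E_1g^2=0$.

For the second term, define
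\[
Y(\zeta)=\E_1\frac{1-g^2}{\zeta-g}=-p\,\E_1\frac{1}{\zeta-g}.
\]
The two forms agree because $1-g^2=(\zeta+g)(\zeta-g)-p$. Differentiating them gives $\E_1B=-pY_\zeta$ and $\E_1T^2=Y_\zeta-2\zeta Y/p$. Hence
\begin{equation}
(\E_1T^2)(\E_1B)=-pY_\zeta^2-Y^2+(\zeta Y^2)_\zeta . \label{square}
\end{equation}
At infinity $Y=O(1/\zeta)$. As $\zeta\to\pm1$, dominated convergence gives $Y\to\E_1(g\pm1)=0$. All boundary terms therefore vanish when we integrate~(\ref{Z}) over $1+\epsilon<|\zeta|<1/\epsilon$ and let $\epsilon\to0$. What remains is
\[
\int_{|\zeta|>1}\big(pY_\zeta^2+Y^2\big)\,d\zeta\le0,
\]
so $Y\equiv0$. Expansion in $1/\zeta$ shows that $\E_1g^n=0$ for every $n$. A distribution on a bounded interval is determined by its moments, and the Lemma follows.

Next we show that {\em a ground state is never broader than the homogeneous soliton}, in the sense that
\begin{equation}
\E s^2\ge2/3. \label{narrow}
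\end{equation}
The hypothesis of Theorem~1 also holds for every smaller coefficient $\tilde\sigma\in(0,\sigma)$. So does~(\ref{global}), in the variables built from $\tilde\sigma$. The center $x_0$ and the moment $\E g^2$ depend continuously on $\tilde\sigma$. Since $\E g=0$, this moment equals
\[
\frac{1}{2P^2}\iint\rho(x_1)\rho(x_2)\,[g(x_1)-g(x_2)]^2dx_1dx_2 .
\]
It tends to zero with $\tilde\sigma$, because $|g(x_1)-g(x_2)|\le\min(2,\tilde\sigma P|x_1-x_2|/4)$.

If~(\ref{narrow}) failed, we would have $\E g^2=1/3$ at some $\tilde\sigma<\sigma$. The Lemma would then give $r=s^2/2$ in the corresponding variables. In those variables~(\ref{local}) holds with $8\sigma/\tilde\sigma$ in place of $8$, and for $f=g$ its integral equals $\frac{8}{15}(1-\sigma/\tilde\sigma)<0$. This is impossible, because $ug$ is orthogonal to $u$. Thus~(\ref{narrow}) holds, and by the Lemma equality requires $r=s^2/2$.

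To pass from~(\ref{narrow}) to the cutoff, we add the inequalities~(\ref{local}) for $f=g$ and $f=s$. This use of centered test functions whose squares sum to one is borrowed from Hersch's eigenvalue estimate on the sphere~\cite{Hersch}. We have $\langle ug,L_+ug\rangle\ge0$ and $\langle us,L_+us\rangle\ge-k_c^2P\,\E s^2$. Since $g^2+s^2=1$ and $g'^2+s'^2=s^2$,
\[
k_c^2\,\E s^2\ge\alpha^2\Big(8\int r^2d\xi-\E s^2\Big).
\]
The Cauchy--Schwarz inequality gives $\int r^2d\xi\ge\frac34(\E s^2)^2$. Therefore
\[
k_c^2\ge\alpha^2(6\,\E s^2-1)\ge3\alpha^2,
\]
which is~(\ref{main}). Equality forces $r=s^2/2$, and in a Kerr medium $V=u_{xx}/u+\sigma u^2-\mu$ is then constant. Conversely, for constant $V$ one has $\chi\propto s^2$ and $k_c^2=3\alpha^2$. As a by-product we obtain the sharp inequality $\int u^4dx\ge\sigma P^3/12$.

It remains to relate $k_c$ to the gain, which we do by the usual variational reduction~\cite{VK}. For $k>0$ we have $A\ge k^2$, and a mode of~(\ref{lin}) satisfies $Mv=0$ with
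\[
M=L_++k^2+\lambda^2A^{-1}.
\]
The scalar product with $v$ shows that $\lambda^2$ is real, and that $\lambda^2\le0$ if $k\ge k_c$. Let $k<k_c$ and $\lambda\ge0$. Then $M\ge k^2$ on the functions orthogonal to $u$, so its spectrum below $k^2$ consists of at most one eigenvalue. This eigenvalue is negative at $\lambda=0$ and increases continuously with $\lambda$. Also, $A+\lambda^2A^{-1}\ge2\lambda$ gives $M\ge2\lambda-\sup W$. The eigenvalue therefore vanishes at a unique $\lambda=\Gamma(k)>0$. At that point
\[
0\le\langle\chi,M\chi\rangle\le k^2-k_c^2+\Gamma^2/k^2 .
\]
This gives~(\ref{gain}) and completes the proof of Theorem~1.

We can now compare the gains in a Kerr medium with and without the lattice, at equal power. The zero mode $v$ of $M$ satisfies
\begin{align*}
\Gamma^2\langle v,A^{-1}v\rangle&\le(k_c^2-k^2)\langle\chi,v\rangle^2\\
&\le(k_c^2-k^2)\langle\chi,A\chi\rangle\langle v,A^{-1}v\rangle .
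\end{align*}
For the homogeneous soliton $W=4\alpha^2s^2$ and $\chi\propto s^2$, so $\langle\chi,L_-\chi\rangle=\alpha^2/5$. Its gain thus obeys $\Gamma^2\le(3\alpha^2-k^2)(k^2+\alpha^2/5)$, and its peak gain is $\Gamma_m^{(0)}\le8\alpha^2/5=\sigma^2P^2/10$. With the lattice, (\ref{gain}) gives
\begin{equation}
\Gamma_m\ge\frac{k_c^2}{2}\ge\frac{15}{16}\,\frac{k_c^2}{k_0^2}\,\Gamma_m^{(0)}\ge\frac{15}{16}\,\Gamma_m^{(0)}. \label{peak}
\end{equation}
A widening of the band by $3.3\%$ already guarantees a larger peak gain. We have not been able to replace the last factor $15/16$ by $1$.

In the other direction {\em the enhancement is unbounded}. Let $V$ have period $d$, let $E_0$ be the bottom of the spectrum of $-\partial_x^2+V$, and let $E_0+\Delta$ be the lowest Dirichlet eigenvalue on one cell. The Dirichlet mode, normalized to power $P$, has a quartic integral of at least $P^2/d$. Using it as a trial function, we find
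\[
E_0P-\frac\sigma2\int\rho^2dx\le H[u]\le(E_0+\Delta)P-\frac{\sigma P^2}{2d}.
\]
Since $k_c^2P\ge-\langle u,L_+u\rangle=2\sigma\int\rho^2dx$, it follows that $\Gamma_m\ge\sigma P/d-2\Delta$. At $\sigma P=4d\Delta$ this yields
\begin{equation}
\Gamma_m/\Gamma_m^{(0)}\ge5/(4d^2\Delta).
\end{equation}
For $V=V_0\sin^2(\pi x/d)$ and the cell $|x|<d/2$, $\Delta$ is the width of the first band, which is exponentially small in $d\sqrt{V_0}$ for a deep lattice~\cite{DLMF}.

The restriction to ground states cannot be dropped. For $\sigma=1$ and $V=3\sech^2x$, the stripe $u=\sqrt5\sech x$ sits on a maximum of the potential. It has $P=10$ and $L_+=-\partial_x^2+1-12\sech^2x$, so $k_c^2=8$, whereas $k_0^2=75/4$.

We turn to {\it Bloch waves of arbitrary bands}, for which $L_-$ need not be positive. Let $F$ have period $d$ in $x$. Consider $N\ge1$ mutually incoherent beams $u_j(x)e^{i\mu_jz}$, with $u_j(x+d)=e^{iq_j}u_j(x)$. Each obeys Eq.~(\ref{nls}) with the total intensity in $F$. Thus $L_ju_j=0$, where $L_j=-\partial_x^2+\mu_j-F(x,\rho)$ and $\rho=\sum_j|u_j|^2\not\equiv0$. We let $L_j$ act on functions with quasi-momentum $q_j$, denote cell averages by a bar, and set
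\begin{equation}
\Gamma_*=\overline{\rho}\,\Big/\,\overline{1/F_I(x,\rho)} .
\end{equation}

{\bf Theorem 2.} {\it (a) If all $u_j$ are real, then $\Gamma_m\ge\Gamma_*$, with strict inequality unless $\rho F_I$ is constant. (b) For a single complex wave, $\Gamma_m\ge\Gamma_*$ provided that zero is a simple eigenvalue of $L_1$, at a distance $\delta\ge2\sup\rho F_I$ from the other eigenvalues.}

In a Kerr medium $\Gamma_*=\sigma\overline\rho$, which is exactly the peak gain of a plane wave with the same mean intensity. Part~(a) is therefore sharp, and it shows that every nonconstant Kerr lattice strictly raises the peak gain of every standing Bloch wave. Part~(b) covers tilted waves of sufficiently small amplitude in any band.

The proof uses the Birman--Schwinger principle~\cite{RS}. For real $\lambda>0$, corrections $\eta_j(x)e^{\lambda z}\cos ky$ to $u_j$ satisfy
\[
(A_j-i\lambda)\eta_j=2h_j\sum_l\Real(h_l^*\eta_l),
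\]
where $A_j=L_j+k^2$ and $h_j=F_I^{1/2}u_j$. On real $d$-periodic functions $n$, define
\[
Kn=2\sum_j\Real\big[h_j^*(A_j-i\lambda)^{-1}h_jn\big].
\]
Any nonzero solution of $Kn=n$ gives the growing mode $\eta_j=2(A_j-i\lambda)^{-1}h_jn$. The operator $K$ is compact and norm continuous in $k$ and $\lambda$, and it tends to zero as $k\to\infty$. Writing
\[
(A_j-i\lambda)^{-1}=\frac{A_j}{A_j^2+\lambda^2}+\frac{i\lambda}{A_j^2+\lambda^2}
\]
splits $K$ into a symmetric part $K_s$ and an antisymmetric part $K_a$. Take $k^2=\lambda$ and $n_0=F_I^{-1/2}$. Then $h_jn_0=u_j$ and $A_ju_j=\lambda u_j$, so
\begin{equation}
K_an_0=0,\quad K_sn_0=\frac{\rho F_I}{\lambda}n_0,\quad \frac{\langle n_0,K_sn_0\rangle}{\|n_0\|^2}=\frac{\Gamma_*}{\lambda}. \label{test}
\end{equation}

In case~(a), $K_a=0$. For $\lambda\le\Gamma_*$, Eq.~(\ref{test}) shows that the largest eigenvalue of $K$ is at least $1$. By continuity it equals $1$ at some $k^2\ge\lambda$, which gives a mode with growth rate $\lambda$. If $\rho F_I$ is not constant, $n_0$ is not an eigenfunction. The largest eigenvalue then exceeds $1$ at $k^2=\lambda=\Gamma_*$, and the argument extends to slightly larger $\lambda$.

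In case~(b), take $k^2=\lambda<\Gamma_*$, and note that $\Gamma_*\le\sup\rho F_I\le\delta$. Every nonzero eigenvalue $\ell$ of $L_1$ then satisfies
\[
\frac{\ell+\lambda}{(\ell+\lambda)^2+\lambda^2}\le\frac1{\delta+\lambda}.
\]
Hence $Q=1-K_s$ is positive definite on the real hyperplane $\langle u_1,h_1n\rangle=0$, while $\langle n_0,Qn_0\rangle<0$. So $Q$ has exactly one negative eigenvalue, and it is positive definite on the hyperplane $\langle n_0,Qn\rangle=0$.

Suppose that $(Q-tK_a)n=0$ for some $t\in[0,1]$. Scalar products with $n_0$ and $n$ give $\langle n_0,Qn\rangle=\langle n,Qn\rangle=0$, so $n=0$. The Leray--Schauder index of $1-K$ therefore equals that of $Q$, which is $-1$. For large $k$ the index is $+1$, so $1-K$ has a kernel at some $k^2>\lambda$. Letting $\lambda\to\Gamma_*$ completes the proof.

Finally, we examine the role of saturation. In the model~(\ref{pr}) the lattice also modulates $F_I$, and it draws the light to the places where $F_I$ is smallest. This effect can reverse the enhancement. Choose the bias so that $\gamma=(2\pi/d)^2\overline D$. Then
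\[
-D_{xx}+(\gamma/D)D=(2\pi/d)^2D,
\]
so $D$ itself is the lowest linear Bloch mode. Its eigenvalue is simple, and a branch of periodic waves $u=\epsilon D+O(\epsilon^3)$ bifurcates from it. On this branch $\rho F_I=\gamma\epsilon^2+O(\epsilon^4)$ uniformly in $x$. Theorem~2 and the bound~(\ref{upper}) then give $\Gamma_m=\gamma\epsilon^2+O(\epsilon^4)$.

Removing the grating at fixed illumination, as in Ref.~\cite{Neshev}, replaces $D$ by $\overline D$. A plane wave with the same mean intensity then has peak gain $\gamma\overline\rho/(\overline D+\overline\rho)^2$. As $\epsilon\to0$, the ratio of the gains with and without the grating tends to
\[
\overline D^{\,2}\big/\,\overline{D^2}=\Big(1+\frac{I_0^2}{8\overline D^{\,2}}\Big)^{-1}<1,
\]
which equals $50/59$ for $I_0=3I_d$. This does not conflict with the observations, which concern narrow beams. It shows that in photorefractive crystals {\em the enhancement is not universal}.

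In conclusion, we have proved that the homogeneous Kerr soliton has the narrowest band of transverse instability among all ground-state stripes of given power, whatever the lattice. We have also shown that no standing Bloch wave in a Kerr lattice has a smaller peak gain than the corresponding plane wave. Both bounds carry over to saturable media with explicit effective coefficients. Our results concern the linearized dynamics of stationary waves. They do not cover strong tilted waves or the coherent beating of two bands seen in Ref.~\cite{Neshev}, and it remains open whether $\Gamma_m\ge\Gamma_m^{(0)}$ for every Kerr ground state.

\end{document}
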